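# Exact skin-effect direction and reentrant topological phase in ladders with staggered nonreciprocal interleg hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the non-Hermitian skin effect (NHSE) and the topological phases of a Su-Schrieffer-Heeger chain coupled to a uniform chain by staggered nonreciprocal hopping, for arbitrary nonzero real hopping amplitudes. The end at which a bulk state accumulates is given by the sign of one explicit polynomial. This sign rule holds for the generalized Brillouin zone of every periodic two-leg ladder with reciprocal legs. For the staggered ladder, it reduces the energies at which the direction changes to a cubic equation. It also yields all parameters without an NHSE, including a family where increasing the nonreciprocity reverses every bulk state at once. A single inequality decides whether the open ladder is topological, and we prove that it then has exactly two zero modes. The closed-form phase boundaries show that nonreciprocity can create a topological phase out of a trivial Hermitian ladder, and that a gapless phase can separate the topological and trivial ones.

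## I. Introduction

Non-Hermitian lattices can have very different spectra and eigenstates under open and periodic boundary conditions (OBCs and PBCs). The best-known example is the NHSE, the accumulation of bulk states at a boundary. It is described by non-Bloch band theory [1,2] and is tied to the winding of the PBC spectrum [3,4]. States of different energy may accumulate at opposite ends. They are then separated by Bloch points, or NHSE edges, which lie at self-intersections of the PBC spectrum [5–7]. In chiral chains, zero modes are governed by the ordering of the zeros of the two chiral blocks [8], and the OBC gap can stay closed over a range of parameters [9]. The rigorous theory goes back to Widom [10]. Koekenbier and Schulz-Baldes extended it under nondegeneracy hypotheses and gave a sufficient condition for zero modes [11,12].

Ladders offer further control, because coupling two chains can generate or reverse the NHSE [13,14]. Building on a Hermitian ladder [15], Li and Zeng [16] coupled a Su-Schrieffer-Heeger (SSH) chain to a uniform chain through rungs of alternating nonreciprocity. They found a reversible and sometimes energy-dependent NHSE, and two topological phases that strong nonreciprocity destroys. Apart from two points without an NHSE, these findings are numerical and concern one plane in parameter space. The NHSE edges and the phase boundaries were left without analytic expressions.

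In this work, we solve these problems for long ladders with arbitrary nonzero real hoppings. We first derive a sign rule for the skin direction. The argument is a classical root count of Schur-Cohn type, and related counts have been applied to the non-Hermitian Kitaev chain [17]. The rule gives the NHSE edges and all skin-free parameters. We then obtain the full topological phase diagram, with an exact count of zero modes. It contains a phase induced by nonreciprocity and a gapless phase, neither of which was identified in Ref. [16]. We use the transfer-matrix framework of Refs. [10,11], but prove the nondegeneracy it requires. All numbers quoted as our results are evaluations of the derived formulas.

Section II sets up the model. Section III treats the NHSE, and Sec. IV the topological phases and edge modes. Section V is a summary. The Appendix proves the statements about finite ladders.

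## II. Model Hamiltonian

The upper leg has alternating hoppings $v,w$, the lower leg has hopping $t$, and the rungs have hoppings $Je^{\pm\gamma}$ [16]. All parameters are real, and $vwtJ\ne0$. Let $O_n,P_n\in\mathbb C^2$ be the amplitudes (upper, lower) on the odd and even rung of cell $n$. The Schrödinger equation is

$$
(E-V)O_n=T_1P_n+T_2P_{n-1},\qquad (E-V^{T})P_n=T_1O_n+T_2O_{n+1},\tag{1}
$$

$$
T_1=\mathrm{diag}(v,t),\qquad T_2=\mathrm{diag}(w,t),\qquad V=J\begin{pmatrix}0&e^{\gamma}\\e^{-\gamma}&0\end{pmatrix}.
$$

The conditions $P_0=O_{N+1}=0$ define the $4N\times4N$ OBC Hamiltonian $H_N$. Transposition and spatial reflection each turn $H_N(\gamma)$ into $H_N(-\gamma)$. We abbreviate

$$
\begin{gathered}
a=vw,\quad b=t^2,\quad m=a+b,\quad \Sigma=v+w,\quad d=(v-w)^2,\\
C=\cosh2\gamma,\qquad \kappa=J^2t(v-w)\sinh2\gamma .
\end{gathered}\tag{2}
$$

Put $s=E^2$ and $x=\beta+\beta^{-1}$. Solutions proportional to $\beta^n$ exist at the zeros of the Bloch determinant

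$$
F(s,\beta)=ab\,x^2+(f-ms)x+G(s)+\kappa(\beta-\beta^{-1}),\tag{3}
$$

where

$$
\begin{aligned}
f&=t\Sigma\,(t\Sigma-J^2C),\\
G(s)&=(s-v^2-w^2)(s-2b)-2J^2s+J^4-2J^2t\Sigma C .
\end{aligned}\tag{4}
$$

The four roots, ordered as $|\beta_1|\le\dots\le|\beta_4|$, have product one. They are the eigenvalues of the transfer matrix $\mathcal T:(P_{n-1},O_n)\mapsto(P_n,O_{n+1})$. The spectral winding number $W_k$ is the number of roots inside the unit circle minus two. Thus $W_k=+1$ exactly when $|\beta_3|<1$, and $W_k=-1$ exactly when $|\beta_2|>1$.

The bulk OBC spectrum and the radius of the generalized Brillouin zone are

$$
\Lambda=\{E:|\beta_2|=|\beta_3|\},\qquad r(E)=|\beta_2|\quad(E\in\Lambda).\tag{5}
$$

For $\kappa\neq0$, the Appendix justifies these names by proving two facts. First, the eigenvalue density of $H_N$ converges to a measure without atoms whose support is $\Lambda$. Second, near any energy with $W_k=+1$, all normalized eigenvectors obey $|O_n|+|P_n|\le ce^{-\epsilon n}$, with $c,\epsilon>0$ independent of $N$. The mirror bound holds for $W_k=-1$. So $r<1$ means localization on the left, and $r>1$ localization on the right.

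## III. Non-Hermitian skin effect

We begin with a rule that is not specific to Eq. (1). Take any periodic two-leg ladder with nonzero reciprocal nearest-neighbor hopping along the legs. The period, the rung hoppings, and the complex on-site energies are arbitrary. The determinants of the single-step transfer matrices telescope to $\det\mathcal T=1$, so

$$
\Phi(\beta)\equiv\beta^{-2}\det(\beta-\mathcal T)=\beta^2+A\beta+B+A'\beta^{-1}+\beta^{-2}.\tag{6}
$$

With $\delta=A-A'^*$, define

$$
\mathcal D=\left(|A|^2-|A'|^2\right)|\delta|^2-4\,\mathrm{Im}B\;\mathrm{Im}(\delta^2).\tag{7}
$$

Then, for every $E\in\Lambda$,

$$
r<1\iff\mathcal D>0,\qquad r=1\iff\mathcal D=0,\qquad r>1\iff\mathcal D<0 .\tag{8}
$$

To prove this, suppose first that $\delta=0$. Then $\mathcal D=0$, and $\mathrm{Im}\,\Phi$ is constant on the unit circle. Winding is impossible, so $r=1$.

Otherwise put $e^{i\alpha}=i\delta^*/|\delta|$, so that $\mathrm{Im}\,\Phi(e^{ik})=\mathrm{Im}B+|\delta|\cos(k-\alpha)$. Its zeros, if any, are $k_{1,2}=\alpha\mp\theta$, where $\cos\theta=-\mathrm{Im}B/|\delta|$ and $0\le\theta\le\pi$. For any angle $\theta$,

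$$
\mathrm{Re}\,\Phi(e^{i(\alpha-\theta)})-\mathrm{Re}\,\Phi(e^{i(\alpha+\theta)})
=2\sin\theta\left\{4\sin2\alpha\cos\theta+\mathrm{Im}\left[(A+A'^*)e^{i\alpha}\right]\right\}.\tag{9}
$$

At the zeros, the braces equal $\mathcal D/|\delta|^3$.

The curve $\Phi(e^{ik})$ crosses the real axis upward at $k_1$ and downward at $k_2$. Hence $W_k=\pm1$ exactly when the crossings lie on opposite sides of the origin, and $W_k$ then has the sign of $\mathcal D$. If two distinct roots lie on the unit circle, both real parts in Eq. (9) vanish, so $\mathcal D=0$. For a double root on the circle, the same follows by differentiating Eq. (9) at $\theta=0$ or $\pi$. The three cases $r<1$, $r>1$, and $r=1$ are exhaustive, which proves Eq. (8).

We now return to the staggered ladder with $\kappa\ne0$. Write $E^2=\sigma+i\tau$ and $\sigma_0=(v^2+w^2)/2+b+J^2$. Equation (3) gives $\mathcal D=16\kappa\Delta/(ab)^4$, where

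$$
\Delta=(f-m\sigma)(\kappa^2+m^2\tau^2)+4abm\,\tau^2(\sigma-\sigma_0).\tag{10}
$$

*Bulk states accumulate on the left where $\kappa\Delta>0$ and on the right where $\kappa\Delta<0$.*

The NHSE edges are the energies in $\Lambda$ with $r=1$. For $m\ne0$, define

$$
\begin{gathered}
s_*=f/m,\qquad\lambda=s_*-\sigma_0,\qquad h_0=(s_*-J^2)^2-ds_*,\\
Q(\xi)=\kappa^2+(a-b)^2\xi,\qquad R(\xi)=\kappa^2+m^2\xi .
\end{gathered}\tag{11}
$$

The edges are exactly the energies with

$$
E^2=\sigma_0+\lambda\frac{R(\xi)}{Q(\xi)}\pm i\sqrt\xi ,\tag{12}
$$

where $\xi\ge0$ satisfies

$$
h(\xi)\equiv h_0-\xi+4ab\,\xi\left(\frac{\lambda^2}{Q}-\frac{m^2}{R}\right)=0,\qquad \lambda^2\xi R\le Q^2 .\tag{13}
$$

The polynomial $QRh$ has degree at most three. It is not identically zero, since it does not vanish at $R=0$. We call $\xi\ge0$ admissible if it obeys the inequality in Eq. (13).

For the derivation, note that two roots on the unit circle are automatically a middle pair, because the other two have reciprocal moduli. By Eq. (9), an edge is therefore a point where $\Delta=0$, the zeros $k_{1,2}$ exist, and $\mathrm{Re}F$ vanishes at them. Set $\xi=\tau^2$. On the unit circle, $\mathrm{Im}F=2\tau(\sigma-\sigma_0)-m\tau x+2\kappa\sin k$. Its zeros exist when $\xi(\sigma-\sigma_0)^2\le R$, and $x_j=2\cos k_j$ are then the roots of

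$$
Rx^2-4m\xi(\sigma-\sigma_0)x+4\xi(\sigma-\sigma_0)^2-4\kappa^2=0 .\tag{14}
$$

Equation (10) can be written as

$$
\Delta=m\left[\lambda R-Q(\sigma-\sigma_0)\right]=R\left[f-m\sigma+ab(x_1+x_2)\right].
$$

The first form gives Eq. (12) and the admissibility condition. The second shows that, when $\Delta=0$,

$$
\mathrm{Re}F(k_{1,2})=\mathrm{Re}\,G-ab\,x_1x_2=\frac{\lambda^2R}{Q}-\xi+G(\sigma_0)+\frac{4ab\kappa^2}{R}.
$$

At $\xi=0$ this equals $F(s_*,-1)=h_0$. Using $R-Q=4ab\xi$, it equals $h(\xi)$ in general.

We can now list all skin-free ladders. One has $r=1$ throughout $\Lambda$ if and only if

$$
\kappa=0,\qquad\text{or}\qquad vw=-t^2\ \text{ and }\ (v+w)\left[t(v+w)-J^2\cosh2\gamma\right]=0 .\tag{15}
$$

Indeed, for $\kappa=0$ the roots come in reciprocal pairs. For $\kappa\ne0$ and $m\ne0$, there are finitely many edges while $\Lambda$ is infinite. For $m=0$, $\Delta=f\kappa^2$ is independent of energy and vanishes only if $f=0$.

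The skin-free point $v=-w$ of Ref. [16] thus requires $t^2=w^2$. The last factor in Eq. (15) gives a new family. For example, take $w=1$, $t=1/2$, $v=-1/4$, and $J^2<3/8$. As $\gamma>0$ grows through $\cosh2\gamma=3/(8J^2)$, all bulk states change ends at once, although no rung changes its preferred direction.

We next ask when the NHSE is energy dependent, meaning that both $r<1$ and $r>1$ occur on $\Lambda$. This requires $\kappa m\ne0$, and it then happens *if and only if $\Delta$ takes both signs on the PBC spectrum*.

To see this, consider the bounded open set $\Omega=\{E:|\beta_3|<1\}$. If $\Omega$ is nonempty, it meets $\Lambda$. Otherwise $\ln|\beta_3|$ would be harmonic and negative in $\Omega$ and zero on its boundary. That boundary is an infinite subset of the PBC spectrum on which $\kappa\Delta\ge0$, with equality only at the finitely many edges.

Conversely, a PBC energy with $\kappa\Delta>0$ has exactly one root on the unit circle, and the other three do not all lie on one side. A small change of $E$ can move this root to either side. One choice gives $W_k\ne0$, and then $W_k=+1$, so $\Omega$ is nonempty. The same argument applies to right-localized states.

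This criterion yields two explicit tests.

1. The NHSE is energy dependent if $h_0<0$, or if $h$ changes sign on an interval of $\xi\ge0$ where $\lambda^2\xi R<Q^2$.
2. It has a single direction if $h_0>0$ and $h$ has no admissible zero.

At $k=\pi$ the PBC spectrum has the two real values $s_\pm=(\sqrt{J^2+d/4}\pm\sqrt d/2)^2$. They satisfy $h_0=(s_*-s_+)(s_*-s_-)$ and $\Delta(s_\pm)=\kappa^2m(s_*-s_\pm)$, which settles the case $h_0<0$. Test 2 follows because every PBC point is connected to $s_+$ or $s_-$ by varying $k$, and $\Delta$ can vanish on the way only at an edge.

For the rest of test 1, recall that $h$ is the mean of $\mathrm{Re}F(k_1)$ and $\mathrm{Re}F(k_2)$ on the curve $\Delta=0$. If $h$ changes sign, this mean also vanishes somewhere on a copy of the curve displaced slightly to either side. There the two values are opposite and nonzero, so both signs of $W_k$ occur. In the marginal cases outside the two tests, the criterion itself still applies.

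The tests often reduce to the sign of $h_0$. For $a>0$ we have $R\ge Q$, so admissibility gives $\lambda^2\xi\le Q$. If also $\lambda^2>m^2$, this implies $Q\le\kappa^2\lambda^2/[\lambda^2-(a-b)^2]$. Hence $h\ge h_0$ for all admissible $\xi$ whenever, in addition,

$$
4ab(\lambda^2-m^2)\left[\lambda^2-(a-b)^2\right]\ge\kappa^2\lambda^2 .\tag{16}
$$

Consider the parameters $w=t=J=1$, $\gamma=-0.5$ of Ref. [16]. Here $\lambda=-(1+C+d/2)$, Eq. (16) holds for $0.7\le v\le1.3$, and

$$
h_0=(v-C)^2-(v-1)^2(v+1-C).
$$

In a long ladder, $v=1$ is therefore a complete reversal from right to left. The energy dependence, placed at $v=1$ by the finite-size data, begins only at $v\approx1.29$. At $v=1.5$, Eqs. (12) and (13) give edges at $E\approx\pm0.754\pm0.061i$.

## IV. Topological phase and edge modes

We turn to zero energy. The ladder is bipartite, with one sublattice formed by the odd upper and even lower sites. Put $g=J^2/t$, $g_\pm=ge^{\pm2\gamma}$, and $y_\pm=\Sigma-g_\pm$. Then $F(0,\beta)=D_+D_-$, where the two chiral blocks have determinants

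$$
D_+=t(v\beta+y_++w\beta^{-1}),\qquad D_-=t(w\beta+y_-+v\beta^{-1}).\tag{17}
$$

When $0\notin\Lambda$, the non-Bloch winding number $W$ is half the difference of the winding numbers of $D_+$ and $D_-$ on a circle separating $\beta_2$ from $\beta_3$ [8,11].

Let $M=\max(|v|,|w|)$, and let $\rho_\pm$ be the largest modulus of a root of

$$
z^2+y_\pm z+vw=0 .\tag{18}
$$

The complete phase diagram is as follows.

| Condition | Bulk spectrum at $E=0$ | Eigenvalues near zero for large $N$ |
|---|---|---|
| $\rho_+\rho_-<M^2$ | gapped, $W=\mathrm{sgn}(v^2-w^2)$ | exactly two |
| $\rho_+\rho_->M^2$ and both $\rho_\pm^2>\lvert vw\rvert$ | gapped, $W=0$ | none |
| otherwise | gapless, $0\in\Lambda$ | |

In the topological phase, the two eigenvalues $\pm E_N$ are counted with multiplicity and satisfy

$$
|E_N|^2=\left[c+o(1)\right]\frac{|K_+K_-|}{(tM)^{2N}},\qquad
K_\pm=t^N\,\frac{(z_1+w)z_1^N-(z_2+w)z_2^N}{z_1-z_2}.\tag{19}
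$$

Here $c>0$ is a constant, $z_{1,2}$ are the roots of Eq. (18), and a limit is taken if they coincide. In particular, $E_N=O[N(\rho_+\rho_-/M^2)^{N/2}]$.

To derive the middle column, note that the zeros of $D_+$ have moduli $|w|/\rho_+$ and $\rho_+/|v|$. Those of $D_-$ have moduli $|v|/\rho_-$ and $\rho_-/|w|$. Let $|v|\le|w|$; the other case exchanges the blocks.

If $\rho_+\rho_-<w^2$, both zeros of $D_-$ lie inside both zeros of $D_+$, so $W=-1$. At equality the two middle moduli coincide. If $\rho_+\rho_->w^2$, the smaller zero of each block lies inside the larger zero of the other. Then $W=0$, unless one block has two zeros of equal modulus, in which case they form the middle pair. The last column and Eq. (19) are proved in the Appendix.

We now make the boundaries explicit. Reversing the signs of $v,w,t$ together is a gauge transformation, so we take $\Sigma\ge0$. The modulus $\rho$ is nondecreasing in $|y|$ and equals $M$ at $|y|=\Sigma$. The topological phase therefore requires $\Sigma>0$ and $g>0$.

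Let $z_i$ and $z_j'$ be the roots of Eq. (18) for the two signs. Expanding in $y_\pm$ gives

$$
\begin{aligned}
\mathcal R_1&\equiv M^4\prod_{i,j}\left(1-\frac{z_iz_j'}{M^2}\right)=4ag^2C^2+2gd\Sigma C-g^2\Sigma^2,\\
\mathcal R_2&\equiv M^4\prod_{i,j}\left(1+\frac{z_iz_j'}{M^2}\right)=4ag^2C^2-2g\Sigma^3C+\Sigma^2(\Sigma^2+d)+g^2d .
\end{aligned}\tag{20}
$$

Both are positive in the topological phase.

For $vw<0$ and $\Sigma>0$, positivity of both is also sufficient. Each block then has two real roots of opposite sign. If $\rho_+\rho_-\ge M^2$, one of the products in Eq. (20) has one nonpositive factor and three positive ones.

For $v,w>0$ with $v\ne w$, define

$$
g_1=(\sqrt v-\sqrt w)^2,\qquad g_2=(\sqrt v+\sqrt w)^2,\qquad g_3=\Sigma+\frac{v^2+w^2}{\sqrt{vw}} .\tag{21}
$$

The ladder is topological precisely in the ranges

$$
\begin{cases}
|\gamma|<\gamma_2, & 0<g<2\Sigma,\\[2pt]
\gamma_1<|\gamma|<\gamma_2, & 2\Sigma\le g<\sqrt{g_2g_3},
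\end{cases}\tag{22}
$$

where

$$
\cosh2\gamma_1=\frac{g\Sigma}{d+\sqrt{d^2+4ag^2}}\tag{23}
$$

and

$$
\begin{cases}
e^{2\gamma_2}=g_3/g, & g^2\ge g_1g_3,\\[4pt]
\cosh2\gamma_2=\dfrac{\Sigma^3-\sqrt{\Sigma^2d^2-4ag^2d}}{4ag}, & g^2<g_1g_3 .
\end{cases}\tag{24}
$$

To show this, let $\varphi(u)=\ln(\rho/\sqrt a)$ at $y=\Sigma-u$, and let $\varphi_0=\frac12|\ln(v/w)|$. The topological condition reads

$$
\Theta(\gamma)\equiv\varphi(g_+)+\varphi(g_-)<2\varphi_0 .
$$

The function $\varphi$ falls from $\varphi_0$ to zero on $[0,g_1]$, vanishes on $[g_1,g_2]$, and then rises without bound. It takes the values $\varphi(2\Sigma)=\varphi_0$ and $\varphi(g_3)=2\varphi_0$. For $u>g_2$, the quantity $u\varphi'(u)=u/\sqrt{(u-g_1)(u-g_2)}$ is strictly decreasing.

Take $\gamma\ge0$. It follows that $\Theta$ strictly decreases while $g_->g_2$ and strictly increases while $g_-\le g_2<g_+$. It stays below $2\varphi_0$ while $g_+\le g_2$. For $g>g_2$ its minimum is $\varphi(g^2/g_2)$, which is below $2\varphi_0$ exactly when $g^2<g_2g_3$. This proves Eq. (22).

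At $\gamma_1$ the two dominant roots are real and have the same sign, so $\mathcal R_1=0$, which is Eq. (23). At $\gamma_2$ there are two possibilities. If $g_-\in[g_1,g_2]$, then $g_+=g_3$. If $g_-<g_1$, the dominant roots have opposite signs, so $\mathcal R_2=0$. We must take the smaller root in $C$, since $\mathcal R_2>0$ just below the boundary. This gives Eq. (24).

The second line of Eq. (22) describes a topological phase that exists only because of nonreciprocity. Its range of $g$ is nonempty for every $v\ne w$, because at $g=2\Sigma$ the function $\Theta$ starts at the threshold and decreases. For $v=1/16$, $w=t=1$, and $J^2=2.4$, the ladder is trivial at $\gamma=0$ and topological for $0.196<|\gamma|<0.375$. As $v/w\to0$, the largest allowed $g$ grows as $w(w/v)^{1/4}$, whereas the Hermitian limit $2\Sigma$ stays finite. The enhancement is therefore unbounded.

For $g>\sqrt{g_1g_3}$, the table also gives a gapless interval,

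$$
\max\left(\frac{g_3}{g},\frac{g}{g_2}\right)\le e^{2|\gamma|}\le\frac{g}{g_1}.\tag{25}
$$

Here a complex-conjugate pair of zeros forms the middle pair, which is the mechanism of Ref. [9]. For $v=0.5$ and $w=t=J=1$, studied in Ref. [16], the ladder is topological for $|\gamma|<0.592$. It is gapless from there up to $|\gamma|=1.228$, and becomes a gapped trivial ladder only beyond that value.

For $\gamma=-0.5$ and $w=t=J=1$, both $g_\pm$ are below $2\Sigma$ when $v>0.36$. Every such $v\ne1$ is therefore topological. The interval $0.8\lesssim v\lesssim1.26$ without zero modes in Ref. [16] shrinks to the point $v=1$ as $N\to\infty$. Its observed width is consistent with Eq. (19). For $N=50$, the factor $(\rho_+\rho_-/M^2)^{N/2}$ is $0.004$ and $0.003$ at the two ends, close to the energy cutoff $0.005$ used there.

Finally, the finite-energy edge modes can be located without perturbation theory. For $v\ne w$, every nonzero limit point of eigenvalues outside $\Lambda$ has $E^2=J^2+\zeta$, where

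$$
(\zeta+J^2)\left[(b-a)\zeta-bd\right]^2=J^2\zeta\,(t\Sigma+2bC)\left[t\Sigma(d-\zeta)-2aC\zeta\right].\tag{26}
$$

This is derived in the Appendix. There are thus at most three pairs of such energies, although not every root need be realized.

## V. Summary

We have obtained a sign rule for the skin direction in periodic two-leg ladders with reciprocal legs. For the staggered ladder, it gives the NHSE edges, all skin-free parameters, and a necessary and sufficient condition for an energy-dependent NHSE. The ladder is topological exactly when $\rho_+\rho_-<\max(v^2,w^2)$, and it then has two zero modes. Nonreciprocity can create this phase as well as destroy it, and a gapless phase can intervene before the trivial one.

The circuit realization proposed in Ref. [16] could test these predictions. The reversal in Eq. (15) and the reentrant sequence in Eq. (22) both occur at fixed leg hoppings, so only the rung elements need to be tunable.

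## Appendix

Here we connect the roots $\beta_i$ to the finite matrix $H_N$, assuming $v\ne w$.

We use the fact that no nonzero solution of Eq. (1) on the infinite ladder has $O_n\equiv0$ or $P_n\equiv0$. If $O_n\equiv0$, then $P_n=c_nP$, where $P$ is an eigenvector of $V^T$ and so has two nonzero components. Equation (1) then requires $vc_n+wc_{n-1}=c_n+c_{n-1}=0$, which forces $c_n=0$. The other case follows by reflection.

**Localization.** On a compact set of energies with $|\beta_3|<1$, the eigenvalue $\beta_4$ is simple. The $O$ component of its unit eigenvector $e_4$ is bounded away from zero. Write the initial vector of an OBC eigenstate as $(0,O_1)=\Psi+c_4e_4$, with $\Psi$ in the invariant subspace of the other three roots. Then $|\mathcal T^n\Psi|\le ce^{-\epsilon n}|O_1|$ uniformly. The condition $O_{N+1}=0$ gives $|c_4\beta_4^N|\le c'e^{-\epsilon N}|O_1|$. Since $|\beta_4|>1$, the bound in Sec. II follows for all $n\le N$.

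**Characteristic polynomial.** Block Gaussian elimination gives

$$
\det(E-H_N)=(ab)^N\det(\mathcal T^N)_{OO},
$$

where the subscript denotes the block mapping $O_1$ to $O_{N+1}$. Outside $\Lambda$, the second exterior power of $\mathcal T$ has the simple dominant eigenvalue $\beta_3\beta_4$. Hence, locally uniformly,

$$
\det(E-H_N)=(ab\,\beta_3\beta_4)^N\left[q(E)+O(e^{-\epsilon N})\right],\tag{A1}
$$

where $q$ is the $OO$ minor of the spectral projector onto $\beta_3,\beta_4$. This formula also holds for $v=w$.

Choose local analytic frames $Y_<$ and $Y_>$ for the invariant subspaces of $\beta_{1,2}$ and $\beta_{3,4}$. Jacobi's identity for complementary minors gives

$$
q=\pm\frac{q_Lq_R}{\det(Y_<,Y_>)},\qquad q_L=\det(Y_<)_P,\qquad q_R=\det(Y_>)_O .\tag{A2}
$$

By reflection, $q_R$ has the same zeros and multiplicities as $q_L$ at $-\gamma$.

**Edge energies.** If $q_L(E)=0$, some nonzero solution in the span of $Y_<$ has $P_0=0$. By the Cayley-Hamilton theorem, it has $P_n=u_nP_1$ with $P_1\ne0$, where

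$$
u_0=0,\qquad u_1=1,\qquad u_{n+1}=\eta u_n-\mu u_{n-1},\tag{A3}
$$

$\eta=\beta_1+\beta_2$, and $\mu=\beta_1\beta_2$. Eliminating $O_n$ from Eq. (1) gives $X_1P_{n+1}+X_0P_n+X_{-1}P_{n-1}=0$. With $\zeta=E^2-J^2$, the coefficients are

$$
\begin{gathered}
X_1=T_2(E+V)T_1,\qquad X_{-1}=T_1(E+V)T_2,\\
X_0=T_1(E+V)T_1+T_2(E+V)T_2-\zeta(E-V^T).
\end{gathered}
$$

The equations at $n=0$ and $n=1$ show that $X_{-1}P_1$ and $X_0P_1$ are multiples of $X_1P_1$. Some row vector $\ell\ne0$ therefore annihilates all three.

Write $P_1=(p_1,p_2)^T$ and $\nu_i=E\ell_ip_i$. The condition for $X_1-X_{-1}$ gives $e^{\gamma}\ell_1p_2=e^{-\gamma}\ell_2p_1\equiv\nu$, so that $\nu_1\nu_2=E^2\nu^2$. The conditions for $X_1$ and $X_0-2X_1$ are

$$
a\nu_1+b\nu_2=-Jt\Sigma\,\nu,\qquad (d-\zeta)\nu_1-\zeta\nu_2=-2JC\zeta\,\nu .\tag{A4}
$$

For $E\ne0$ we have $\nu\ne0$, since otherwise every product $\ell_ip_j$ would vanish. With $Z=(b-a)\zeta-bd$, Eq. (A4) implies

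$$
Z\nu_1=J\zeta(t\Sigma+2bC)\nu,\qquad Z\nu_2=J\left[t\Sigma(d-\zeta)-2aC\zeta\right]\nu .
$$

Multiplying these gives Eq. (26). That equation is even in $\gamma$, so it also covers $q_R$. It fails at $\zeta=0$, so $q$ has finitely many zeros.

**Eigenvalue density.** Let $\kappa\ne0$. If $\Lambda$ had an interior point, two root branches would have a constant ratio of modulus one. At large $s$ the roots behave as $s/a$, $s/b$, $a/s$, and $b/s$, so this ratio would be $\pm1$.

Ratio $+1$ means that $F$ has a repeated factor, so that its discriminant in $s$ vanishes identically. But the part of that discriminant odd under $\beta\to\beta^{-1}$ is $-4\kappa(\beta-\beta^{-1})$. Ratio $-1$ requires $m=0$. Then $F(s,\beta)-F(s,-\beta)=2(f+\kappa)\beta+2(f-\kappa)\beta^{-1}$ would vanish on a nonconstant branch, which is also impossible. Being semialgebraic, $\Lambda$ therefore has zero area.

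By Eq. (A1), $(4N)^{-1}\ln|\det(E-H_N)|$ converges almost everywhere to $U=\frac14\ln|ab\beta_3\beta_4|$. The spectra are uniformly bounded, so the eigenvalue densities converge weakly to $\nabla^2U/2\pi$. This measure has no atoms because $U$ is continuous. It vanishes outside $\Lambda$, where $U$ is harmonic.

Suppose $U$ were also harmonic near a point of $\Lambda$. Continue the roots from that point in a local Puiseux parameter. For both pairs $(i,j)=(3,4)$ and $(2,4)$, the function $4U-\ln|ab\beta_i\beta_j|$ would be harmonic, nonnegative, and zero at the point. Both would vanish identically, giving $\Lambda$ an interior point. The support is therefore all of $\Lambda$.

**Zero modes.** The two chiral blocks of $H_N$ are tridiagonal. Their diagonal entries are $Je^{\pm\gamma}$, and the products of opposite off-diagonal entries alternate between $vt$ and $wt$. Their determinants obey

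$$
K^{(n+1)}=-ty_\pm K^{(n)}-abK^{(n-1)},\qquad K^{(0)}=1,\qquad K^{(1)}=t(w-y_\pm).
$$

The solution at $n=N$ is $K_\pm$ of Eq. (19), and $|\det H_N|=|K_+K_-|$. The coefficients $z_i+w$ are nonzero because $J\ne0$.

In the gapped phase with $W=0$, $|K_+K_-|$ is asymptotic to a nonzero multiple of $(t^2\rho_+\rho_-)^N=|ab\beta_3\beta_4|^N$. Hence $q(0)\ne0$, and no eigenvalue approaches zero.

In the topological phase, $|ab\beta_3\beta_4|=t^2M^2$ at $E=0$. We show that $q_L$ has a simple zero there. Both columns of $Y_<(0)$ live on one sublattice, so $(Y_<)_P$ has rank one. Its kernel gives a solution $\psi$ obeying the left boundary condition, built from Eq. (A3).

- For $|v|<|w|$, we have $\eta=-y_-/w$ and $\mu=v/w$. The amplitudes are $u_n$ on even lower sites and $-t(u_n+u_{n-1})e^{\gamma}/J$ on odd upper sites.
- For $|v|>|w|$, we have $\eta=-y_+/v$ and $\mu=w/v$. The amplitudes are $u_n$ on even upper sites and $-(vu_n+wu_{n-1})e^{-\gamma}/J$ on odd lower sites.

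These are the two sublattice patterns observed in Ref. [16].

Let a prime denote $\gamma\to-\gamma$, so that $H^T\psi'=0$ on the half-line. Suppose $q_L=O(E^2)$. A column of the adjugate of $(Y_<)_P$ then gives an analytic family of solutions $\psi(E)$ with $\psi(0)=\psi$ and $P_0=O(E^2)$. Its derivative $\chi$ at $E=0$ satisfies $H\chi=\psi$ on the half-line. Therefore $\psi'^T\psi=(H^T\psi')^T\chi=0$. All sums converge absolutely because $\rho_+\rho_-<M^2$.

This overlap is in fact positive. The Cauchy identity and Eq. (20) give

$$
S_0\equiv\sum_{n\ge1}u_nu_n'=\frac{(1-\mu^2)M^4}{\mathcal R_1}>0 .
$$

Multiplying the recurrence for $u$ by $u_n'$, and conversely, and summing gives

$$
\sum_{n\ge1}(u_nu_{n-1}'+u_{n-1}u_n')=\frac{\eta+\eta'}{1+\mu}S_0=\left(\frac{2gC}{\Sigma}-2\right)S_0 .
$$

Consequently,

$$
\frac{\psi'^T\psi}{S_0}=
\begin{cases}
1+2tC/\Sigma, & |v|<|w|,\\[2pt]
1+(d+2agC/\Sigma)/J^2, & |v|>|w| .
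\end{cases}\tag{A5}
$$

The first line is positive because $t\Sigma>0$ in the topological phase. The second is positive because $2g\Sigma C(d+2agC/\Sigma)=\mathcal R_1+g^2\Sigma^2>0$.

Thus $q_L$, and by reflection $q_R$, has a simple zero at $E=0$. By Eq. (A1) and Hurwitz's theorem, a small fixed disk around zero contains exactly two eigenvalues for large $N$. Chiral symmetry makes them $\pm E_N$. The bracket in Eq. (A1), divided by $E^2-E_N^2$, converges on this disk to $q(E)/E^2$, which is nonzero at the origin. Evaluating at $E=0$ gives Eq. (19).
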